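\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[A short proof of the generalized Grobman-Hartman theorem]
      {A short proof of the generalized Grobman-Hartman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bernardes and Messaoudi that
generalized hyperbolic operators on Banach spaces are strongly structurally
stable. The conjugacy is the restriction to orbits of a map of the form
``identity minus contraction'' on the space of all two-sided sequences.
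The same contraction estimate yields H\"older linearization at generalized
hyperbolic fixed points.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $T$ be an invertible bounded linear operator on a real or complex Banach
space $X$. Call a map $\beta : X \to X$ {\em $\eps$-small} if both its
supremum norm $\|\beta\|_\infty$ and its Lipschitz constant $\Lip(\beta)$ are
at most $\eps$. The operator $T$ is {\em strongly structurally stable} if to
each $\gamma > 0$ there corresponds an $\eps > 0$ such that, for every
$\eps$-small map $\beta$, some homeomorphism $H : X \to X$ satisfies
$$
H \circ T = (T + \beta) \circ H \quad \text{and} \quad
\|H - I\|_\infty \leq \gamma.
$$
Dropping the bound on $H - I$ gives {\em structural stability}, a notion that
goes back to Andronov and Pontrjagin \cite{AP}.

\smallskip
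The operator $T$ is {\em generalized hyperbolic} if $X = M \oplus N$ for
closed subspaces $M$ and $N$ such that $T(M) \subset M$,
$T^{-1}(N) \subset N$, and both $T|_M$ and $T^{-1}|_N$ have spectral radius
less than $1$. It is {\em hyperbolic} if the two inclusions can be taken to be
equalities. The larger class first appeared in \cite{BCDMP} and received its
name in \cite{CGP}. Hyperbolic operators are strongly structurally stable, by
the work of Hartman \cite{Har} in finite dimensions and of Palis \cite{Pal}
and Pugh \cite{Pug} in general. After finding structurally stable weighted
shifts that are not hyperbolic \cite{BM1}, Bernardes and Messaoudi established
the following result \cite[Theorem~1]{BM}.

\bigskip
\noindent
{\bf Theorem A.} {\it On any Banach space, generalized hyperbolicity implies
strong structural stability.}

\bigskip
Their proof follows the scheme of Moser \cite{Mos}, Palis and Pugh. One solves
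two functional equations to get a semiconjugacy in each direction, and then
uses uniqueness to show that both compositions are the identity. Without
hyperbolicity the bounded solutions are not unique, and most of the proof in
\cite{BM} is spent on recovering uniqueness among maps with values in
$M + T^{-1}(N)$. Backes and Dragi\v{c}evi\'c \cite{BD2} carried this method
over to nonautonomous systems.

\smallskip
Recently, Messaoudi, Neto, Saavedra and Tsokanos \cite[Theorem~3.1]{MNST}
showed that the splitting can be dispensed with. They call $T$
{\em pseudo-hyperbolic} if there is a bounded operator $P$, not necessarily a
projection, such that
\begin{equation}\label{decay}
\|T^n P\| \ \text{ and } \ \|T^{-n}(I - P)\| \
\text{ decay exponentially as } n \to +\infty.
\end{equation}

\medskip
\noindent
{\bf Theorem B.} {\it On any Banach space, pseudo-hyperbolicity implies strong
structural stability.}

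\bigskip
Their argument is the simplest earlier proof of Theorem~A that we know. It
needs only right inverses of the linear operators occurring in the two
functional equations. It still constructs two semiconjugacies by working in a
space of uniformly continuous maps, and it requires a separate lemma to show
that they are inverse to each other.

\smallskip
In Section~\ref{Global} we prove Theorems~A and~B by constructing a single
map, which is a homeomorphism from the outset. It is a change of variables
$v = u - K(u)$ on the space $X^\Z$ of {\em all} sequences, and it transforms
the expression $u_{n+1} - (T+\beta)(u_n)$ into $v_{n+1} - Tv_n$. The point is
that $K$ is a contraction for a standard metric defining the product topology.
This one estimate gives existence, injectivity, surjectivity and continuity in
both directions. No space of maps, uniqueness statement or computation of
compositions is needed. In Section~\ref{Local} we deduce the extension of the
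Grobman-Hartman theorem \cite{Gro,Har} obtained in \cite[Theorem~3]{BM}. The
H\"older continuity of the conjugacy and of its inverse comes from the same
estimate.

\smallskip
The ingredients are classical. The map $K$ is the Lyapunov-Perron operator,
given by the same Green series as in \cite{BM,MNST}. Conjugacies have been
built orbit by orbit in, for instance, \cite{BD1,CGR,Palm}, and contractions
on exponentially weighted spaces of trajectories are a standard tool for
invariant manifolds \cite{Irw,Van}. What is new, to our knowledge, is to invert
$I - K$ on the whole product space and only afterwards to pass to orbits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generalized hyperbolicity implies strong structural stability}
\label{Global}

We use Banach's contraction principle in the following familiar form.

\begin{lemma*}
Let $E$ be a vector space with a complete translation-invariant metric $d$,
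and let $K : E \to E$ satisfy $\Lip(K) \leq q < 1$. Then $\Phi = I - K$ is a
bijection of $E$, and
$$
(1-q)\, d(u,v) \leq d(\Phi(u),\Phi(v)) \leq (1+q)\, d(u,v)
\qquad (u,v \in E).
$$
\end{lemma*}

\begin{proof}
The solutions of $\Phi(u) = w$ are the fixed points of the contraction
$u \mapsto w + K(u)$, so there is exactly one. By translation invariance and
the triangle inequality, $d(\Phi(u),\Phi(v))$ differs from $d(u,v)$ by at most
$d(K(u),K(v))$.
\end{proof}

\begin{theorem}\label{t1}
Let $T$ be a generalized hyperbolic operator, or more generally a
pseudo-hyperbolic operator, on a Banach space $X$. Then $T$ is strongly
structurally stable.
\end{theorem}

\begin{proof}
Let $P$ satisfy \eqref{decay}. In the generalized hyperbolic case the
projection onto $M$ along $N$ does so, by the spectral radius formula. Put
$$
G_k = T^{k-1} P \quad (k \geq 1), \qquad
G_k = -T^{k-1}(I - P) \quad (k \leq 0),
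$$
so that
\begin{equation}\label{green}
G_1 - TG_0 = I \quad \text{and} \quad G_{k+1} - TG_k = 0 \ \text{ for } k \neq 0.
\end{equation}
By \eqref{decay}, there is $r \in (0,1)$ with
$C = \sum_{k \in \Z} r^{-|k|} \|G_k\| < \infty$. Given $\gamma \in (0,1)$,
choose $\eps > 0$ so that
$$
\eps\, C \leq \gamma \quad \text{and} \quad \eps\, \|T^{-1}\| < 1.
$$
Let $\beta$ be $\eps$-small. By the Lemma,
$S = T + \beta = T \circ (I + T^{-1} \circ \beta)$ is a bi-Lipschitz
homeomorphism of $X$.

On the space $X^\Z$ of all sequences $u = (u_n)_{n \in \Z}$ in $X$, consider
the translation-invariant metric
$$
d(u,v) = \sup_{n \in \Z}\, r^{|n|} \min\{2, \|u_n - v_n\|\}.
$$
Since $r^{|n|} \to 0$, a sequence of points of $X^\Z$ is convergent (or Cauchy)
for $d$ exactly when it is so in each coordinate. Thus $d$ is complete and
defines the product topology. Define $K : X^\Z \to X^\Z$ by
$$
K(u)_n = \sum_{k \in \Z} G_k\, \beta(u_{n-k}).
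$$
As $\beta$ is bounded, the series converges absolutely for every $u$, and
$\|K(u)_n\| \leq \eps \sum_k \|G_k\| \leq \gamma$.

\medskip
\noindent {\bf Step 1.} {\it The map $\Phi = I - K$ is a bi-Lipschitz
homeomorphism of $X^\Z$.}

\medskip
For all $u,v \in X^\Z$ and $j \in \Z$ we have
$$
\|\beta(u_j) - \beta(v_j)\| \leq \eps \min\{2, \|u_j - v_j\|\}
  \leq \eps\, r^{-|j|}\, d(u,v).
$$
Since $|n-k| \leq |n| + |k|$, it follows that
$$
r^{|n|} \|K(u)_n - K(v)_n\|
  \leq \eps \sum_{k \in \Z} r^{|n| - |n-k|} \|G_k\|\, d(u,v)
  \leq \eps\, C\, d(u,v).
$$
Hence $\Lip(K) \leq \gamma < 1$, and the Lemma applies.

\medskip
\noindent {\bf Step 2.} {\it The restriction of $\Phi$ to the orbits of $S$
gives the conjugacy.}

\medskip
By \eqref{green},
$$
K(u)_{n+1} - T K(u)_n = \sum_{k \in \Z} (G_{k+1} - TG_k)\, \beta(u_{n-k})
  = \beta(u_n),
$$
and therefore
\begin{equation}\label{key}
\Phi(u)_{n+1} - T\, \Phi(u)_n = u_{n+1} - S(u_n)
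\qquad (u \in X^\Z,\ n \in \Z).
\end{equation}
For $R \in \{S,T\}$, the map $O_R : x \mapsto (R^n x)_{n \in \Z}$ is a
homeomorphism from $X$ onto the set
$\{u \in X^\Z : u_{n+1} = R(u_n) \text{ for all } n\}$ of orbits of $R$, with
inverse $u \mapsto u_0$. By \eqref{key}, $u$ is an orbit of $S$ if and only if
$\Phi(u)$ is an orbit of $T$. So, by Step~1,
$$
H = O_S^{-1} \circ \Phi^{-1} \circ O_T
$$
is a well-defined homeomorphism of $X$ onto itself. The shift
$\tau(u)_n = u_{n+1}$ commutes with $\Phi$ and satisfies
$O_R \circ R = \tau \circ O_R$, whence $H \circ T = S \circ H$. Finally, given
$x \in X$, let $u = \Phi^{-1}(O_T(x))$. Then $H(x) = u_0$ and
$x = u_0 - K(u)_0$, so that $\|H(x) - x\| = \|K(u)_0\| \leq \gamma$.
\end{proof}

\begin{remark}
The proof in \cite{BM} gives three pieces of information beyond the statement
of Theorem~A. All three can be read off from the construction above.

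\smallskip
(a) {\em Uniform continuity.} Both $H$ and $H^{-1}$ are uniformly continuous;
see \eqref{holder} below.

\smallskip
(b) {\em The size of $\eps$.} Besides the condition $\eps \|T^{-1}\| < 1$,
which makes $S$ invertible, it suffices that
$\eps \sum_k \|G_k\| \leq \gamma < 1$, and this holds for the constant chosen
in \cite{BM}. Indeed, Step~1 needs only $\eps\, C < 1$, which is then true for
$r$ close to $1$.

\smallskip
(c) {\em Normalization.} Let $T$ be generalized hyperbolic. Each $G_k$ has its
range in the closed subspace $Y = M + T^{-1}(N)$, so $H - I$ takes values in
$Y$. Conversely, suppose that $H_1 \circ T = S \circ H_1$, where $H_1 - I$ is
bounded and takes values in $Y$. For $x \in X$, the sequence
$z = \Phi(O_S(H_1(x))) - O_T(x)$ is a bounded orbit of $T$ lying in $Y$. Since
$PT = TP$ on $Y$, we have
$z_0 = T^n P z_{-n} + T^{-n}(I-P) z_n$ for all $n \geq 0$. Thus $z = 0$ by
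\eqref{decay}, that is, $H_1 = H$. In particular, $H$ is the conjugacy found
in \cite{BM}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{H\"older linearization at a generalized hyperbolic fixed point}
\label{Local}

A fixed point $p$ of a $C^1$ diffeomorphism $F : X \to X$ is called
{\em generalized hyperbolic} if the operator $DF_p$ is generalized hyperbolic.
We now recover \cite[Theorem~3]{BM}.

\begin{theorem}\label{t2}
Let $p$ be a generalized hyperbolic fixed point of a $C^1$ diffeomorphism $F$
of a Banach space $X$. There are a homeomorphism $J : X \to X$ and an open
neighborhood $U$ of $p$ such that
$$
J \circ F = DF_p \circ J \ \text{ on } U,
$$
and such that $J|_U$ and $J^{-1}|_{J(U)}$ are $\theta$-H\"older for all
sufficiently small $\theta > 0$.
\end{theorem}

\begin{proof}
We begin in the setting of the proof of Theorem~\ref{t1}. Let $L \geq 1$ be a
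common Lipschitz constant for $T^{\pm 1}$ and $S^{\pm 1}$, and let
$\theta \in (0,1]$ be so small that $r L^\theta \leq 1$. Since
$\min\{2,s\} \leq 2 s^\theta$ for $s \geq 0$, we have, for $R \in \{S,T\}$,
$$
\min\{2, \|x-y\|\} \leq d(O_R(x),O_R(y))
  \leq \sup_{n \in \Z}\, 2\, r^{|n|} \big(L^{|n|} \|x-y\|\big)^\theta
  = 2\, \|x-y\|^\theta.
$$
By Step~1 and the Lemma, $\Lip(\Phi^{\pm 1}) \leq 1/(1-\gamma)$. Hence
\begin{equation}\label{holder}
\min\big\{2, \|H^{\pm 1}(x) - H^{\pm 1}(y)\|\big\}
  \leq \frac{2}{1-\gamma}\, \|x-y\|^\theta \qquad (x,y \in X).
\end{equation}

Now take $T = DF_p$, $\gamma = 1/2$ and a corresponding $\eps$. The $C^1$ map
$\alpha(x) = F(p+x) - p - Tx$ vanishes at $0$ together with its derivative.
So it is $\eps/2$-Lipschitz on a closed ball $B$ centered at $0$, of some
radius $\delta \in (0,1)$. The radial retraction
$\rho(x) = x/\max\{1,\|x\|/\delta\}$ of $X$ onto $B$ is $2$-Lipschitz, and so
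$\beta = \alpha \circ \rho$ is $\eps$-small. Let $H$ be the conjugacy
constructed for $S = T + \beta$, and put $J(x) = H^{-1}(x-p)$. For
$x \in p + B$ we have $F(x) - p = S(x-p)$, and therefore
$$
J(F(x)) = H^{-1}(S(x-p)) = T(J(x)).
$$
Choose an open neighborhood $U \subset p + B$ of $p$ such that $U$ and $J(U)$
have diameter less than $2$. On these sets the truncation in \eqref{holder}
has no effect, which gives the two H\"older estimates.
\end{proof}

\begin{remark}
The explicit exponents in the proof of \cite[Theorem~3]{BM} are obtained by
weighting the past and the future differently. Suppose, as is done there after
renorming, that $\mu = \|T|_M\|$ and $\nu = \|T^{-1}|_N\|$ are less than $1$,
and let $\theta \in (0,1]$ satisfy $\mu \|T^{-1}\|^\theta < 1$ and
$\nu \|T\|^\theta < 1$. Pick $a \in (\nu,1)$ and $b \in (\mu,1)$ with
$a \|T\|^\theta < 1$ and $b \|T^{-1}\|^\theta < 1$. In the definition of $d$,
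replace $r^{|n|}$ by $w_n$, where $w_n = a^n$ and $w_{-n} = b^n$ for
$n \geq 0$. Since $w_{n-k} \geq w_n w_{-k}$, Step~1 holds with
$C = \sum_k \|G_k\|/w_{-k} < \infty$. Moreover,
$$
\Lip(S) \leq \|T\| + \eps \quad \text{and} \quad
\Lip(S^{-1}) \leq \frac{\|T^{-1}\|}{1 - \eps \|T^{-1}\|}.
$$
So, for small $\eps$, we have $w_n \Lip(R^n)^\theta \leq 1$ for all $n \in \Z$
and $R \in \{S,T\}$, and \eqref{holder} follows for this $\theta$ as before.
\end{remark}

The proof of Theorem~\ref{t1} relies on solving the equation
$u_{n+1} - Tu_n = y_n$ by a Green series, which makes the solution a Lipschitz
function of the bounded sequence $(y_n)$. The shadowing property by itself
asserts only that bounded solutions exist. The argument therefore does not
settle the following question from \cite{MNST}: {\it Is every invertible
operator with the shadowing property strongly structurally stable?}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

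\begin{thebibliography}{99}

\bibitem{AP} A. Andronov and L. Pontrjagin,
{\it Syst\`emes grossiers},
Dokl. Akad. Nauk SSSR {\bf 14} (1937), 247--250.

\bibitem{BD1} L. Backes and D. Dragi\v{c}evi\'c,
{\it Shadowing for nonautonomous dynamics},
arXiv:1803.06402.

\bibitem{BD2} L. Backes and D. Dragi\v{c}evi\'c,
{\it A generalized Grobman-Hartman theorem for nonautonomous dynamics},
arXiv:2003.13445.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi
and E. R. Pujals,
{\it Expansivity and shadowing in linear dynamics},
J. Math. Anal. Appl. {\bf 461} (2018), 796--816.

\bibitem{BM} N. C. Bernardes Jr. and A. Messaoudi,
{\it A generalized Grobman-Hartman theorem},
Proc. Amer. Math. Soc. {\bf 148} (2020), 4351--4360; arXiv:2001.04313.

\bibitem{BM1} N. C. Bernardes Jr. and A. Messaoudi,
{\it Shadowing and structural stability for operators},
Ergodic Theory Dynam. Systems {\bf 41} (2021), 961--980.

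\bibitem{CGR} \'A. Casta\~neda, P. Gonz\'alez and G. Robledo,
{\it Topological equivalence of nonautonomous difference equations with a
family of dichotomies on the half line},
arXiv:2001.11864.

\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals,
{\it Dynamics of generalized hyperbolic linear operators},
Adv. Math. {\bf 387} (2021), 107830.

\bibitem{Gro} D. M. Grobman,
{\it Homeomorphism of systems of differential equations},
Dokl. Akad. Nauk SSSR {\bf 128} (1959), 880--881.

\bibitem{Har} P. Hartman,
{\it A lemma in the theory of structural stability of differential equations},
Proc. Amer. Math. Soc. {\bf 11} (1960), 610--620.

\bibitem{Irw} M. C. Irwin,
{\it A new proof of the pseudostable manifold theorem},
J. London Math. Soc. (2) {\bf 21} (1980), 557--566.

\bibitem{MNST} A. Messaoudi, J. T. Neto, M. Saavedra and I. Tsokanos,
{\it On generalized hyperbolicity, stability, and shadowing for linear
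operators},
arXiv:2608.17021.

\bibitem{Mos} J. Moser,
{\it On a theorem of Anosov},
J. Differential Equations {\bf 5} (1969), 411--440.

\bibitem{Pal} J. Palis,
{\it On the local structure of hyperbolic points in Banach spaces},
An. Acad. Brasil. Ci. {\bf 40} (1968), 263--266.

\bibitem{Palm} K. J. Palmer,
{\it A generalization of Hartman's linearization theorem},
J. Math. Anal. Appl. {\bf 41} (1973), 753--758.

\bibitem{Pug} C. C. Pugh,
{\it On a theorem of P. Hartman},
Amer. J. Math. {\bf 91} (1969), 363--367.

\bibitem{Van} A. Vanderbauwhede,
{\it Centre manifolds, normal forms and elementary bifurcations},
Dynamics Reported {\bf 2} (1989), 89--169.

\end{thebibliography}

\end{document}
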